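\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem*{theo}{Theorem}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ii}{{\mathrm i}}
\DeclareMathOperator{\Mag}{Mag}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Gale duality and magnitude]
{Gale duality and the magnitude of real arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52C35, 05B35, 20F55, 33C70}
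\keywords{hyperplane arrangement, magnitude, Varchenko matrix, Gale duality}

\begin{abstract}
Koizumi and Liu conjectured that one cyclotomic factor in the
denominator of the magnitude of a real arrangement decides whether its
tope graph is vertex-transitive. We disprove both the odd rank and the
even rank parts of this conjecture, even for $3$-connected
arrangements, by means of a duality theorem for Varchenko matrices. In
odd rank we show that the relevant residue is governed by a
semidefinite form. We deduce the conjecture for irreducible
arrangements of rank three, and for stable arrangements whose rank is
odd and prime to their cardinality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\A$ be an essential central arrangement of $n$ hyperplanes in
$\R^r$. The tope graph of $\A$ has the chambers as vertices, two of
them being joined when they share a facet. Let $V(q)$ be the matrix
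with entries $q^{d(C,D)}$, where $d(C,D)$ counts the hyperplanes
separating the chambers $C$ and $D$. Varchenko \cite{Va} introduced
this matrix and factored its determinant. Its inverse records the
intersection numbers of twisted cycles in the theory of hypergeometric
integrals, see \cite{KY,La}. The sum of the entries of the inverse,
\[
\Mag(\A,q)=\one^\top V(q)^{-1}\one,
\]
is the magnitude of the tope graph in the sense of Leinster \cite{Le}.
For the arrangement of a finite Coxeter group $W$ it equals $|W|/W(q)$,
where $W(q)$ is the Poincar\'e polynomial.

Koizumi and Liu \cite{KL} showed that $\Mag(\A,q)$ depends only on the
intersection lattice. Their recursion expresses
$(q^n-(-1)^r)\Mag(\A,q)$ through the magnitudes of proper
localizations. One therefore expects a pole at
\[
\zeta=\zeta(\A)=
\begin{cases}
\exp(\pi\ii/n) &\text{if $r$ is odd,}\\
\exp(2\pi\ii/n) &\text{if $r$ is even.}
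\end{cases}
\]
We say that $\A$ \emph{has a top pole} if this pole occurs.
Equivalently, the reduced denominator of the magnitude is divisible by
the cyclotomic polynomial $\Phi_{2n}$ for odd $r$, and by $\Phi_n$ for
even $r$.

\begin{conj}[{\cite[Conj.~7.1(1),(2)]{KL}}]
Let $r\ge3$. Then $\A$ has a top pole if and only if its tope graph is
not vertex-transitive.
\end{conj}

Conjecture 7.1 of \cite{KL} has six parts. Koizumi proved parts
(4)--(6) in \cite{K1}, and disproved part (3) in \cite{K2}. We know of
no earlier resolution of the two parts stated above. They should be
read as statements about irreducible arrangements, that is, those with
connected matroid. Indeed, Varchenko's determinant formula shows at
once that no reducible arrangement of odd rank has a top pole. Our
purpose is to show that both parts fail for irreducible arrangements,
to explain why, and to prove the odd rank part under additional
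hypotheses.

In Section \ref{sec:matrices}, we give each hyperplane its own
indeterminate weight. Specializing an identity in these weights, we
find that the top pole disappears whenever every vector in
$\ker V(\zeta)$ has coordinate sum zero. In Section \ref{sec:duality},
we show that this condition passes from an arrangement to its Gale
dual. This is a finite dimensional counterpart of the duality for
hypergeometric functions of Gelfand and Graev \cite{GG}, see also
\cite{KM}. The duals of Coxeter arrangements then provide
counterexamples. In Section \ref{sec:pencils}, we obtain further
counterexamples, of prescribed rank, by attaching pencils of
hyperplanes. In Section \ref{sec:odd}, we prove that the kernel
condition is also necessary in odd rank, and we give two applications.
Section \ref{sec:ex} treats an example of rank four.

Call $\A$ \emph{stable} if $|X|/\rank X<n/r$ for every flat $X$ of its
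matroid other than the empty set and $\A$ itself. Our results are as
follows.

\begin{theo}
\begin{enumerate}
\item For every even $r\ge4$ and every odd $r\ge9$, there is an
irreducible arrangement of rank $r$ which has no top pole and whose
tope graph is not vertex-transitive.
\item For infinitely many even $r$ and infinitely many odd $r$, there is
such an arrangement whose matroid is $3$-connected.
\item The conjecture holds for irreducible arrangements of rank three,
and for stable arrangements of odd rank $r\ge3$ with $\gcd(n,r)=1$.
\end{enumerate}
\end{theo}

We do not decide whether irreducible counterexamples exist in ranks
five and seven, and we do not classify the arrangements with no top
pole.

\section{Varchenko Matrices}\label{sec:matrices}

It is convenient to allow repeated hyperplanes. Let $E$ be a set of
size $n$. A \emph{configuration} $\A$ of rank $r$ is an $r$-dimensional
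subspace $L\subset\R^E$ on which no coordinate $f_e$ vanishes
identically. Its hyperplanes are $H_e=\ker f_e\subset L$, and it is an
\emph{arrangement} if these are distinct. We identify each chamber with
its sign vector, so that $\Ch(\A)\subset\{\pm1\}^E$. Flats are regarded
as subsets of $E$. See \cite{Ox} for matroid terminology.

Given weights $\bq=(q_e)_{e\in E}$, put $q_S=\prod_{e\in S}q_e$ for
$S\subset E$. Define
\[
V_\A(\bq)_{C,D}=\prod_{e:\,C_e\ne D_e}q_e,
\qquad
\Mag(\A,\bq)=\one^\top V_\A(\bq)^{-1}\one .
\]
We write $q$ in place of $\bq$ if all weights equal $q$. Varchenko's
formula \cite{Va} states that
\begin{equation}\label{eq:det}
\det V_\A(\bq)=\prod_{X\ne\emptyset}(1-q_X^2)^{c^X\beta(X)}.
\end{equation}
The product is over flats. Here $c^X$ is the number of chambers of the
restriction of $\A$ to $\bigcap_{e\in X}H_e$, so that $c^E=1$. Crapo's
invariant $\beta(X)$ is nonzero precisely when $X$ is connected. We
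shall often use the following observation:
\begin{equation}\label{eq:nonres}
\text{if $n$ or $r$ is odd, then $\zeta^{2k}\ne1$ for $0<k<n$.}
\end{equation}

For a face $F$ of $\A$, let $V_F$ be the Varchenko matrix of the
hyperplanes containing $F$. The chambers of this localization
correspond to the chambers of $\A$ whose closures contain $F$. Let
$\iota_F$ denote extension by zero of functions on these chambers.
Define the symmetric matrix
\[
G(\bq)=\sum_{F\ne\{0\}}(-1)^{\codim F}\,\iota_FV_F^{-1}\iota_F^\top .
\]
By \eqref{eq:det}, it is regular wherever $q_X^2\ne1$ for all connected
flats $X\ne\emptyset,E$. Let $J$ be the permutation matrix of the map
$C\mapsto-C$. It commutes with $V=V_\A(\bq)$ and with $G$. The next
lemma is a matrix form of the face decomposition formula of \cite{KL};
compare the inversion of Varchenko matrices in \cite[Ch.~8]{AM}.

\begin{lem}\label{lem:faces}
We have $VG=q_EJ-(-1)^rI$. Consequently,
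\begin{equation}\label{eq:mag}
V^{-1}\one=\frac{G\one}{q_E-(-1)^r},
\qquad
\Mag(\A,\bq)=\frac{\one^\top G\one}{q_E-(-1)^r}.
\end{equation}
\end{lem}

\begin{proof}
For a chamber $D$, let $FD$ be the chamber which has the sign of $F$
where that sign is nonzero, and the sign of $D$ elsewhere. If
$F\subset\overline{C}$, then $V_{D,C}=V_{D,FD}(V_F)_{FD,C}$. Hence the
$(D,C)$ entry of $V\iota_FV_F^{-1}\iota_F^\top$ is $V_{D,C}$ if $FD=C$,
and is zero otherwise. The Witt identity \cite[Ch.~7]{AM} states that
\[
\sum_{F:\,FD=C}(-1)^{\codim F}=
\begin{cases}
1&\text{if $C=-D$,}\\
0&\text{otherwise.}
\end{cases}
\]
The face $\{0\}$ contributes $(-1)^rI$ to the sum over all faces, so
$VG+(-1)^rI=q_EJ$. Applying both sides to $\one$ gives \eqref{eq:mag}.
\end{proof}

\begin{definition}
For complex weights $\bq$, the configuration $\A$ is \emph{balanced} at
$\bq$ if $\one^\top x=0$ for all $x\in\ker V_\A(\bq)$.
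\end{definition}

Since $V$ is symmetric, this says that $\one$ lies in the image of $V$.

\begin{prop}\label{prop:criterion}
Suppose that $G$ is regular at $\zeta$. If $\A$ is balanced at $\zeta$,
then $\A$ has no top pole. If $G(\zeta)\one=0$, then $\A$ is balanced
at $\zeta$.
\end{prop}

\begin{proof}
The polynomial $q^n-(-1)^r$ has a simple zero at $\zeta$. By Lemma
\ref{lem:faces}, the vector $G(\zeta)\one$ lies in $\ker V(\zeta)$. If
$\A$ is balanced, its coordinate sum vanishes, and \eqref{eq:mag} shows
that the magnitude is regular at $\zeta$. If the vector itself
vanishes, then $V^{-1}\one$ is regular at $\zeta$. Its value there is a
preimage of $\one$ under $V(\zeta)$.
\end{proof}

Let $\CC$ be the arrangement of a finite Coxeter group $W$, with weights
which are constant on orbits of hyperplanes. All rows of $V_\CC(\bq)$
have the same sum $W(\bq)$. Thus $\Mag(\CC,\bq)=|W|/W(\bq)$, and $\CC$
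is balanced wherever $W(\bq)\ne0$. If $d_1,\dots,d_\ell$ are the
degrees of $W$, then $W(q)=\prod_i(1-q^{d_i})/(1-q)$. For types $B_2$
and $B_3$, with weight $u$ on the coordinate hyperplanes and weight $q$
on the others, Macdonald's formula \cite{Ma} gives
\begin{equation}\label{eq:typeB}
\begin{aligned}
W_{B_2}(q,u)&=(1+q)(1+u)(1+qu),\\
W_{B_3}(q,u)&=(1+q)(1+q+q^2)(1+u)(1+qu)(1+q^2u).
\end{aligned}
\end{equation}

We shall rule out vertex-transitivity by the following test.

\begin{lem}\label{lem:simplicial}
If some localization of an arrangement $\A$ has a chamber which is not
simplicial, then the tope graph of $\A$ is not vertex-transitive. This
applies if some flat of $\A$ is a circuit of size at least four.
\end{lem}

\begin{proof}
Every essential arrangement has a simplicial chamber, by a theorem of
Shannon \cite{Sh}. If the tope graph is vertex-transitive, all chambers
therefore have $r$ walls. Each chamber of a localization is a tangent
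cone of a chamber of $\A$, so it is simplicial too. A circuit of size
$k$ has rank $k-1$ and may be written as $f_1+\dots+f_k=0$. If $k\ge4$,
the chamber with exactly $f_1$ and $f_2$ negative has $k$ walls.
\end{proof}

\section{Duality}\label{sec:duality}

Suppose that both $L$ and its orthogonal complement $L^\perp\subset\R^E$
are configurations. We denote them by $\A$ and $\A^*$, and call each
the Gale dual of the other. Their matroids are dual. If
$\emptyset\ne Z\subset E$ and no coordinate in $Z$ vanishes identically
on $L^\perp\cap\R^Z$, let $\A^*[Z]$ be the configuration
$L^\perp\cap\R^Z\subset\R^Z$. It is the restriction of $\A^*$ to the
intersection of the hyperplanes indexed by $E\setminus Z$. In
particular, $\A^*[E]=\A^*$.

Let $T(\bq)$ be the Varchenko matrix of $\R^E$ itself. It acts on
functions on the cube $\{\pm1\}^E$, and
\begin{equation}\label{eq:cube}
T(\bq)=\bigotimes_{e\in E}
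\begin{pmatrix}1&q_e\\ q_e&1\end{pmatrix},
\qquad
T(-\bq)T(\bq)=\prod_{e\in E}(1-q_e^2)\cdot I .
\end{equation}
The matrices $V_\A(\bq)$ and $V_{\A^*}(\bq)$ are principal submatrices
of $T(\bq)$. We extend functions on chambers by zero to the cube.

\begin{thm}\label{thm:duality}
Assume that $q_e^2\ne1$ for all $e$, and that $V_{\A^*[Z]}(-\bq)$ is
invertible for all $Z\ne E$ for which $\A^*[Z]$ is defined. Then
$T(\bq)$ maps $\ker V_\A(\bq)$ injectively into $\ker V_{\A^*}(-\bq)$.
If $\A^*$ is balanced at $-\bq$, then $\A$ is balanced at $\bq$.
\end{thm}

\begin{proof}
Say that $u\in\R^E$ conforms to $\sigma\in\{\pm1\}^E$ if
$\sigma_eu_e\ge0$ for all $e$. By the Farkas lemma \cite[\S3.4]{BLSWZ},
for each $\sigma$ there are $u\in L$ and $v\in L^\perp$ which conform to
$\sigma$ and have complementary supports. Let $Z(\sigma)$ be the
support of $v$. Orthogonal vectors which conform to the same sign
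vector have disjoint supports, so $Z(\sigma)$ is independent of the
choices. It is empty exactly when $\sigma\in\Ch(\A)$, and equals $E$
exactly when $\sigma\in\Ch(\A^*)$.

Let $0\ne x\in\ker V_\A(\bq)$ and put $y=T(\bq)x$. Then $y$ vanishes on
$\Ch(\A)$, and $y\ne0$ by \eqref{eq:cube}. Choose $\sigma$ in the
support of $y$ with $Z=Z(\sigma)$ minimal under inclusion. Note that
$Z\ne\emptyset$. Let $y'$ be the restriction of $y$ to the set of sign
vectors which agree with $\sigma$ off $Z$. We regard $y'$ as a nonzero
function on $\{\pm1\}^Z$.

The vector $u$ chosen for $\sigma$ conforms to every $\sigma'$ in this
set, so $Z(\sigma')\subset Z$. By minimality, $y(\sigma')\ne0$ implies
$Z(\sigma')=Z$. Thus $y'$ is supported on $\Ch(\A^*[Z])$.

Let $T_Z$ be the matrix \eqref{eq:cube} for the index set $Z$. Then
$y'=T_Z(\bq)x'$, where
\[
x'(\tau)=\sum_{C\in\Ch(\A):\ C|_Z=\tau}\ x(C)
\prod_{e\notin Z,\ C_e\ne\sigma_e}q_e .
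\]
The projection of $L$ to $\R^Z$ is orthogonal to $L^\perp\cap\R^Z$.
Therefore no $C|_Z$ is a chamber of $\A^*[Z]$, and $x'$ vanishes on
$\Ch(\A^*[Z])$. Since $T_Z(-\bq)y'$ is a multiple of $x'$, we obtain
\[
V_{\A^*[Z]}(-\bq)\,y'=0 .
\]
The hypothesis forces $Z=E$. So $y=y'$ lies in $\ker V_{\A^*}(-\bq)$.
The last assertion follows from
$\one^\top y=\prod_e(1+q_e)\cdot\one^\top x$.
\end{proof}

\begin{thm}\label{thm:dualcox}
Let $\CC$ be an irreducible Coxeter arrangement of rank $\ell\ge3$ with
$n$ hyperplanes, not of type $A_3$. Assume that $n$ or $\ell$ is odd.
Then $\A=\CC^*$ is an arrangement of rank $r=n-\ell$ with $3$-connected
matroid. It has no top pole, and its tope graph is not
vertex-transitive.
\end{thm}

\begin{proof}
One of $n$ and $r$ is odd, so \eqref{eq:nonres} holds for
$\zeta=\zeta(\A)$. By \eqref{eq:det}, the matrix $G$ is regular at
$\zeta$ and the hypotheses of Theorem \ref{thm:duality} are satisfied.
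The degrees of $W$ are at most the Coxeter number $2n/\ell$, which is
less than $n$. Hence $W(-\zeta)\ne0$ by \eqref{eq:nonres}, and $\CC$ is
balanced at $-\zeta$. It follows that $\A$ is balanced at $\zeta$. By
Proposition \ref{prop:criterion}, it has no top pole.

Let $U$ be a proper subspace of the span of the roots, and let $U'$ be
spanned by the roots outside $U$. Reflections in roots lying in $U$
preserve $U$, and hence $U'$. The other reflections preserve $U'$
because their roots lie in $U'$. By irreducibility, $U'$ is the whole
space. So the roots are not contained in a union of two proper
subspaces. If the matroid of $\CC$ had a $1$-separation or a
$2$-separation, both parts would have rank less than $\ell$, since the
matroid is simple. Thus it is $3$-connected. Its dual is then
$3$-connected, and in particular simple.

Deleting a leaf of the Coxeter diagram gives an irreducible parabolic
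subsystem of rank $\ell-1\ge2$. This is a flat of $\CC$ of corank one
which is a union of circuits. Its complement is therefore both a
circuit and a flat of $\A$. The complement spans $\R^\ell$ by the last
paragraph, so it has at least four elements if $\ell\ge4$. In types
$B_3$ and $H_3$ it has at least five. Now apply Lemma
\ref{lem:simplicial}.
\end{proof}

Type $B_3$ gives nine hyperplanes in $\R^6$. Type $A_{m-1}$, with
$m\ge6$ and $m\not\equiv1\pmod4$, gives the cographic arrangement of the
complete graph $K_m$. Its rank $\binom{m-1}{2}$ is even for
$m\equiv2\pmod 4$ and odd for $m\equiv0,3\pmod4$. This proves part (2)
of the main theorem.

\section{Pencils}\label{sec:pencils}

Let $\A$ be an arrangement, $e\in E$, and $j\ge2$. Introduce a new
coordinate $y$, and let $\A'$ consist of $\A$ together with the
hyperplanes $y=kf_e$, $1\le k\le j$. We say that $\A'$ is obtained by
\emph{attaching a pencil of size $j$ at $e$}. The rank increases by one,
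and $\A'$ is irreducible if $\A$ is. Give the new hyperplanes the weight
$q$, and let $\Mag(\A;u)$ denote $\Mag(\A,\bq)$ with $q_e$ replaced
by~$u$.

\begin{lem}\label{lem:pencil}
The magnitude of $\A'$ equals $a\Mag(\A;q_e)+b\Mag(\A;-q^jq_e)$, where
\[
a=\frac{2}{1+q^j},\qquad a+b=\frac{2+(j-1)(1-q)}{1+q}.
\]
\end{lem}

\begin{proof}
The chambers of $\A'$ are the pairs $(C,s)$, where $C\in\Ch(\A)$ and
$s\in\{0,\dots,j\}$ counts the $k$ with $k<y/f_e$. The number of new
hyperplanes separating $(C,s)$ from $(D,t)$ is $|s-t|$ if $C_e=D_e$, and
is $j-|s-t|$ otherwise. Write $V_\A=V_0+q_eV_1$ with $V_0$ and $V_1$
independent of $q_e$. Let $P(q)=(q^{|s-t|})$. Then
\[
V_{\A'}=V_0\otimes P+q_eV_1\otimes P',
\qquad P=P(q),\quad P'=q^jP(q^{-1}).
\]
Put $h=(1,0,\dots,0,1)^\top$ and
$g(q)=(1+q)^{-1}(1,1-q,\dots,1-q,1)^\top$. Direct calculation gives
\[
Pg(q)=\one,\qquad g(q)+g(q^{-1})=h,\qquad P'h=Ph .
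\]
Hence $P'g(q)=Ph-q^j\one$. The vectors $h_1=h/(1+q^j)$ and
$h_2=g(q)-h_1$ therefore satisfy
\[
P'h_1=Ph_1,\qquad P'h_2=-q^jPh_2 .
\]
Let $w_1=(V_0+q_eV_1)^{-1}\one$ and $w_2=(V_0-q^jq_eV_1)^{-1}\one$. Then
\[
V_{\A'}(w_1\otimes h_1+w_2\otimes h_2)=\one\otimes P(h_1+h_2)=\one .
\]
The coordinate sums of $h_1$ and $h_2$ are $a$ and $b$.
\end{proof}

\begin{thm}\label{thm:ranks}
For every even $r\ge6$ and every odd $r\ge9$, there is an irreducible
arrangement of rank $r$ with no top pole whose tope graph is not
vertex-transitive.
\end{thm}

\begin{proof}
Write $r=3+k_1+k_2+k_3$ with positive integers $k_i$ of the same parity.
Choose an odd $m>2\max k_i$. Let $\B$ be the arrangement of type $B_3$,
with forms $x_i$ and $x_i\pm x_{i'}$. Attach $k_i$ pencils at $x_i$,
with sizes at least two which sum to $m-1$. The resulting arrangement
$\A$ is irreducible of rank $r$. The number $n=3m+6$ of its hyperplanes
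is odd, so \eqref{eq:nonres} holds.

Apply Lemma \ref{lem:pencil} to each pencil in turn. This expresses
$\Mag(\A,q)$ as a linear combination of magnitudes of $\B$. In each of
them, $x_i$ has weight $\pm q^{m_i}$ with $1\le m_i\le m$, and the other
six hyperplanes have weight $q$. The coefficients are regular at $\zeta$
by \eqref{eq:nonres}.

If some $m_i<m$, every nonempty flat of $\B$ has weight $\pm q^k$ with
$0<k<n$. Such a term is regular at $\zeta$ by \eqref{eq:det}. In the one
remaining term, $x_i$ has weight $u=(-1)^{k_i}q^m$, which does not
depend on $i$. The magnitude of $\B$ is then $48/W_{B_3}(q,u)$. Since
$m+2<n$, it is regular at $\zeta$ by \eqref{eq:typeB} and
\eqref{eq:nonres}. Thus $\A$ has no top pole.

Let $y$ be the coordinate of a pencil attached at $x_1$. The
localization of $\A$ at $x_1=x_2=y=0$ has rank three, and its chamber
$0<x_2<x_1<y<2x_1$ has four walls. Lemma \ref{lem:simplicial} completes
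the proof.
\end{proof}

\section{Odd Rank}\label{sec:odd}

Lam \cite{La} relates the inverse of the Varchenko matrix to the
intersection form on twisted cycles. For positive exponents with sum
one, Hodge theory leads one to expect that this form is definite; see
\cite{DM} for points on a line. We give a direct proof of the statement
we need.

For a central arrangement and a set $S$ of its hyperplanes, define the
function $\chi_S(C)=\prod_{e\in S}C_e$ on chambers. Let $P_j$ be the
real span of the $\chi_S$ with $|S|\le j$. Varchenko and Gelfand
\cite{VG} showed that for an arrangement of rank $k$, the space $P_k$
contains all real functions on the chambers.

\begin{lem}\label{lem:limit}
Consider an essential arrangement of rank $k\ge1$, and put
$s=(1-q)/(1+q)$.
\begin{enumerate}
\item As $q\to1$, the matrix $s^kV(q)^{-1}$ tends to a real positive
semidefinite matrix with kernel $P_{k-1}$.
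\item Let $\xi$ be a linear form. If $g\in P_{k-1}$ is supported on
chambers whose closures lie in $\{\xi>0\}\cup\{0\}$, then $g=0$.
\end{enumerate}
\end{lem}

\begin{proof}
If there are $N$ hyperplanes, then
\[
V(q)=\Bigl(\frac{1+q}{2}\Bigr)^{N}\sum_Ss^{|S|}\chi_S\chi_S^\top .
\]
Let $R_j$ be the orthogonal complement of $P_{j-1}$ in $P_j$. With
respect to $R_0\oplus\dots\oplus R_k$, the $(i,j)$ block of $V$ is
$O(s^{\max(i,j)})$. The $(j,j)$ block is $s^j(D_j+O(s))$. Here $D_j$ is
positive definite, because the projections of the $\chi_S$ with $|S|=j$
span $R_j$. Let $\Lambda$ act on $R_j$ by $s^{j/2}$, for a fixed square
root of $s$. Then $\Lambda^{-1}V\Lambda^{-1}$ tends to $\bigoplus D_j$.
Hence $s^kV^{-1}$ tends to $0\oplus\dots\oplus0\oplus D_k^{-1}$. This
proves (1).

For (2), it suffices to show that $g$ is constant, since $g$ vanishes on
some chamber. This is clear if $k=1$. If $k>1$, the jump of $g$ across a
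hyperplane $H$ is a function on the chambers of the restriction to $H$.
It lies in the space $P_{k-2}$ of this restriction and satisfies the
same support condition. By induction it is zero.
\end{proof}

\begin{thm}\label{thm:sign}
Let $\A$ be an irreducible arrangement of odd rank $r=d+1\ge3$. Then
$(-1)^{d/2}G(\zeta)$ is real, and is positive semidefinite on the
functions fixed by $J$. In particular,
$(-1)^{d/2}\one^\top G(\zeta)\one\ge0$, and the following are
equivalent:
\begin{enumerate}
\item $\A$ has no top pole;
\item $G(\zeta)\one=0$;
\item $\A$ is balanced at $\zeta$.
\end{enumerate}
These conditions hold if the tope graph is vertex-transitive.
\end{thm}

\begin{proof}
Let $\Delta$ be the open simplex of weights $q_e=\exp(\pi\ii\alpha_e)$
with $\alpha_e>0$ and $\sum\alpha_e=1$. Its barycenter is $\zeta$. On
$\Delta$ we have $q_E=-1$, and $G$ is regular. Since
$V(\bq^{-1})=q_E^{-1}V(\bq)J$, Lemma \ref{lem:faces} gives
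$G(\bq^{-1})=G(\bq)$. Thus $G$ is real on $\Delta$.

Let $V^\pm$ and $G^\pm$ be the restrictions of $V$ and $G$ to the
eigenspaces $J=\pm1$. Then $V^\pm G^\pm=(1\pm q_E)I$. Fix a point of
$\Delta$ and vary a single weight, so that $\tau=1+q_E$ is a local
parameter. The matrix $V^-$ is invertible at $\tau=0$. By
\eqref{eq:det}, $\det V^+$ therefore vanishes to order $\beta=\beta(E)$.
The elementary divisors of $V^+$ divide $\tau$, so exactly $\beta$ of
them equal $\tau$. It follows that $G^+$ has rank $\beta$ at every point
of $\Delta$. Hence its signature is constant on $\Delta$. It suffices to
find one point of $\Delta$ and one subspace of dimension $\beta$ on
which $(-1)^{d/2}G^+$ is positive definite.

Fix $e_0\in E$. Take $\alpha_e=\epsilon$ for $e\ne e_0$, and put
$s=-\ii\tan(\pi\epsilon/2)$. By Zaslavsky's theorem \cite{Za}, the affine
arrangement in $\{f_{e_0}=1\}$ has $\beta$ bounded chambers. Let $x$ be a
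real function supported on the corresponding chambers of $\A$. Put
$\tilde x=x+Jx$ and $x_F=\iota_F^\top x$. The nonzero faces of these
chambers lie in $\{f_{e_0}>0\}$, so
\[
\tilde x^\top G\tilde x
=2\sum_{F\subset\{f_{e_0}>0\}}(-1)^{\codim F}x_F^\top V_F^{-1}x_F .
\]
None of these $V_F$ involves $q_{e_0}$. Multiply by $s^d$ and let
$\epsilon\to0$. By Lemma \ref{lem:limit}(1), only the faces of
codimension $d$ survive. These are the vertices of the affine
arrangement. Each contributes a nonnegative number, which is zero only
if $x_F\in P_{d-1}$.

If $x\ne0$, let $F$ be a vertex of the closed convex hull of the bounded
chambers in the support of $x$. Then $x_F$ is nonzero and satisfies the
support condition of Lemma \ref{lem:limit}(2). So $x_F\notin P_{d-1}$.
The limiting quadratic form in $x$ is therefore positive definite. Since
$s^d$ has sign $(-1)^{d/2}$, the first assertion follows.

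A semidefinite matrix annihilates every vector on which its quadratic
form vanishes. So (1) implies (2) by \eqref{eq:mag}. Proposition
\ref{prop:criterion} gives the other implications. Finally, suppose that
the tope graph is vertex-transitive. Then all rows of $V(\zeta)$ have
the same sum $\sum_D\zeta^{d(C,D)}$. This number has positive imaginary
part, so $\one$ lies in the image of $V(\zeta)$.
\end{proof}

The next two results prove part (3) of the main theorem.

\begin{thm}\label{thm:three}
Let $\A$ be an irreducible arrangement of rank three, and put
$\theta=\pi/(2n)$. Let $m_p$ be the multiplicity of an intersection point
$p$ of the projective line arrangement. Then
\begin{equation}\label{eq:ineq}
\sum_p\bigl(1-m_p\tan\theta\cot m_p\theta\bigr)\ge1 .
\end{equation}
Equality holds if and only if $\A$ has no top pole. This happens if and
only if the tope graph is vertex-transitive, and in that case the face
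complex is the Coxeter complex of type $A_3$, $B_3$ or $H_3$.
\end{thm}

\begin{proof}
Let $C$ be a chamber with $k$ walls, whose vertices on the unit sphere
have multiplicities $m_1,\dots,m_k$. For $m$ lines through the origin of
a plane, every row of the Varchenko matrix has sum
$(1+q)(q^m-1)/(q-1)$. Hence
\[
(G\one)_C=1-\frac{k}{1+q}+\sum_{i=1}^k\frac{q-1}{(1+q)(q^{m_i}-1)} .
\]
Put $\phi_m(\theta)=\tan\theta\cot m\theta$. At
$q=\zeta=\exp(2\ii\theta)$ we obtain
\begin{equation}\label{eq:chamber}
2(G(\zeta)\one)_C=2-k+\sum_{i=1}^k\phi_{m_i}(\theta).
\end{equation}
Sum over $C$ and use Euler's formula on the sphere. This gives
\[
\one^\top G(\zeta)\one=2-2\sum_p\bigl(1-m_p\phi_{m_p}(\theta)\bigr).
\]
Theorem \ref{thm:sign} now yields \eqref{eq:ineq} and the description of
equality in terms of the top pole. It also shows that
vertex-transitivity implies equality.

Suppose that there is no top pole. Then \eqref{eq:chamber} vanishes for
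every $C$. For $m\ge2$, the function $\phi_m$ decreases strictly from
$1/m$ to $0$ on $(0,\pi/(2m))$. Indeed, its logarithmic derivative is
$2/\sin2\theta-2m/\sin2m\theta<0$. Thus $k-2<\sum1/m_i\le k/2$. So $k=3$,
and the multiplicities are $(2,2,m)$, or $(2,3,m)$ with $m=3,4,5$.

In the first case, $2\phi_2(\theta)=1-\tan^2\theta$ gives
$\cot m\theta=\tan\theta$. Then $m=n-1$ and $\A$ is reducible, contrary
to assumption. In each of the other three cases, monotonicity leaves at
most one value of $n$. By Theorem \ref{thm:sign} applied to the Coxeter
arrangements, these values are $6$, $9$ and $15$. Consequently all
chambers of $\A$ have the same type $(2,3,m)$.

Give each chamber the metric of the spherical triangle with angles
$\pi/m_i$. The length of an edge is determined by the multiplicities of
its endpoints, so these metrics agree along edges. The total angle at
every vertex is $2\pi$. We obtain a round sphere, tiled by triangles so
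that adjacent tiles are mirror images. This is the Coxeter complex of
type $(2,3,m)$, and its tope graph is vertex-transitive.
\end{proof}

\begin{thm}\label{thm:stable}
Let $\A$ be a stable arrangement of odd rank $r\ge3$ with $\gcd(n,r)=1$.
Then $\A$ has a top pole, and its tope graph is not vertex-transitive.
\end{thm}

\begin{proof}
A stable arrangement is irreducible. Put $\lambda=-r/n$. Then
$\eta=\exp(\pi\ii\lambda)$ is a primitive $2n$-th root of unity, hence a
Galois conjugate of $\zeta$. By Theorem \ref{thm:sign}, it suffices to
show that $\A$ is not balanced at $\eta$.

Let $S\subset\R^r$ be the unit sphere. Let $\omega$ be the contraction of
$dz_1\wedge\dots\wedge dz_r$ with the Euler vector field. For each
chamber $C$, define
\[
x(C)=\int_{C\cap S}\ \prod_{e\in E}|f_e|^{\lambda}\,\omega>0 .
\]
These integrals converge. This follows by induction on flats, using
polar coordinates transverse to each proper flat $X$. The radial
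exponent is $\rank X-1+\lambda|X|$, which exceeds $-1$ by stability.

Fix a chamber $D$. The function $\psi(z)=\prod_e(D_ef_e(z))^\lambda$,
with arguments in $(0,\pi)$, is holomorphic on the tube $\R^r+\ii D$. It
is homogeneous of degree $-r$, so $\psi\omega$ is closed. For $y\in D$,
the sphere $S+\ii y$ bounds a ball in the tube. Hence
$\int_{S+\ii y}\psi\omega=0$.

Now let $y\to0$ in $D$. On a chamber $C$, the function $\psi$ tends to
$\eta^{d(C,D)}\prod|f_e|^\lambda$. Since $\lambda<0$, we have
$|\psi(u+\ii y)|\le\prod|f_e(u)|^\lambda$ for real $u$. Dominated
convergence gives $\sum_C\eta^{d(C,D)}x(C)=0$. Thus $x\in\ker V(\eta)$,
while $\one^\top x>0$.
\end{proof}

\section{An Example}\label{sec:ex}

It remains to prove part (1) of the main theorem for $r=4$. Let $\A$ be
the irreducible arrangement in $\R^4$ with defining polynomial
\[
x\,y\,z\,w\,(x+y+z)(x-y+w).
\]
Here $n=6$ and $\zeta=\exp(\pi\ii/3)$. Apart from single hyperplanes, the
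connected proper flats are the two circuits
\[
\{x,\ y,\ z,\ x+y+z\}\qquad\text{and}\qquad\{x,\ y,\ w,\ x-y+w\}.
\]
So $G$ is regular at $\zeta$. By Lemma \ref{lem:simplicial}, the tope
graph is not vertex-transitive.

\subsection{The dual configuration}
The configuration $\A^*$ is the arrangement of type $B_2$ with both
coordinate lines doubled. Put $p=-\zeta$, a primitive cube root of unity.
The proper restrictions of $\A^*$ have rank one and total weight $p^4$ or
$p^5$, so their Varchenko matrices are invertible. By \eqref{eq:typeB},
\[
W_{B_2}(p,p^2)=(1+p)(1+p^2)(1+p^3)=2 .
\]
Thus $\A^*$ is balanced at $-\zeta$. Theorem \ref{thm:duality} and
Proposition \ref{prop:criterion} show that $\A$ has no top pole.

\subsection{A direct check}
The arrangement has $48$ chambers, $116$ faces of codimension one, and
$96$ faces of codimension two. It has $28$ rays, of which four lie on
four hyperplanes and the rest lie on three. A Boolean arrangement of rank
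$k$ has magnitude $a^k$, where $a=2/(1+q)$. By \eqref{eq:mag}, a circuit
of size four has magnitude $(14-24a+12a^2)/(1+q^4)$. A second application
of \eqref{eq:mag} gives
\[
(q^6-1)\Mag(\A,q)
=\bigl(48-116a+96a^2-24a^3\bigr)-4\cdot\frac{14-24a+12a^2}{1+q^4}.
\]
At $q=\zeta$ we have $a=1-\ii/\sqrt3$. The expression in parentheses
equals $-4-4\sqrt3\,\ii$, and the fraction equals $-1-\sqrt3\,\ii$. So
the right side vanishes, and $\Phi_6$ does not divide the denominator of
$\Mag(\A,q)$.

\end{document}
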